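\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\bar{\mathcal{B}}}
\allowdisplaybreaks

\title{The Exact Identified Set for Longitudinal Effects of Treatment on the Treated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a time-varying treatment, the direct analogue of the Average Treatment Effect on the Treated conditions on the treatment history that was actually received. This parameter is not identified, even in a sequentially randomized trial. We determine its exact identified set for any number of time points, arbitrary covariates, and any subgroup defined by the observed data. The endpoints are inner products of two quantile functions, computed by a recursion that mixes distributions at covariate steps and averages quantiles at treatment steps. The formula yields a necessary and sufficient condition for point identification. For static and dynamic regimes it needs only the usual sequential randomization and positivity assumptions. It extends to modified treatment policies when treatment decisions are drawn afresh after the first modification, and we show that the problem is strongly NP-hard when decision errors are shared instead. For dynamic regimes and binary outcomes we derive the efficient influence function of the endpoints, an efficient estimator, and confidence limits that are valid in trials whatever learners are used. Finally, for subgroups defined by cumulative exposure, the set converges to an explicit Gaussian limit as follow-up grows, and so remains informative.
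\end{abstract}

\section{Introduction}

Questions about attributing harm, or about withdrawing a treatment, concern the people who were exposed. For a single binary treatment they are answered by the Average Treatment Effect on the Treated (ATT), $\E[Y(1)-Y(0)\mid A=1]$. With two time points the corresponding parameter is
\[
\E[Y(1,1)-Y(0,0)\mid A_1=1,A_2=1].
\]
With more, one may ask about patients who were always treated, or whose cumulative dose exceeded a limit. Sequential randomization does not identify these effects. The second treatment responds to a covariate $L_2$ that the first treatment may have changed. Selecting on $A_2$ therefore selects on the value of $L_2$ under treatment, and no study reveals how that value is associated with the outcome under no treatment.

The usual response has been to change the subgroup. \citet{lechner2010} condition on the first treatment only, unless further independence is assumed. \citet{susmann2024} introduce Generalized ATTs, which condition on the natural values of treatment under the intervention. They note that conditioning on the observed trajectory is more intuitive, and set it aside because it is not identified. Their subgroup is counterfactual, and in general it changes with the policy being evaluated.

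We keep the observed subgroup and find exactly what the data say about the effect within it. Membership of the subgroup has two sources of randomness. One is the covariates, which may be tied to the counterfactual outcome in any way. The other is the treatment decisions given the history, which cannot be tied to it at all. The two alternate in time, and each reacts to the other. We show that a backward recursion on quantile functions separates them without loss. It has the form of the sequential regression g-formula, with a quantile regression in place of the mean regression at each covariate step.

We make three contributions. First, we give the identified set in closed form (Theorem~\ref{thm:main}) and characterize when it is a point (Corollary~\ref{cor:point}). For policies that use the natural value of treatment we need one further assumption, and we show that without it the problem is NP-hard (Theorem~\ref{thm:hard}). Second, for dynamic regimes and binary outcomes, we show that each endpoint is the saddle value of the doubly robust estimating function of the g-formula. This leads to efficient and to finite-sample inference (Theorems~\ref{thm:eif} and~\ref{thm:est}). Third, we prove a central limit theorem for the identified set as the number of time points grows (Theorem~\ref{thm:long}).

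Section~\ref{sec:causal} defines the parameter and gives the identification results. Section~\ref{sec:eff} develops the efficiency theory, and Section~\ref{sec:riesz} relates it to Riesz representers. Section~\ref{sec:est} treats estimation, Section~\ref{sec:long} treats long follow-up, and Section~\ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

\subsection{Prior Work}

The g-formula is due to \citet{robins1986}. Policies that depend on the natural value of treatment are studied by \citet{richardson2013}, \citet{young2014} and \citet{diaz2023}. Conditions for point identification of effects on the treated are given by \citet{shpitser2009} and \citet{lechner2010}, and \citet{bodory2022} estimate the identified cases. \citet{mcclean2025} study a related estimand that is weighted by propensity scores from two counterfactual worlds.

For a single treatment, joint functionals of two potential outcomes are bounded by the Fr\'echet--Hoeffding inequalities \citep{heckman1997,tian2000}. For finite data, counterfactual queries can be bounded by numerical optimization over response functions \citep{balke1994,duarte2024}, and \citet{haugh2023} take an optimization approach to dynamic models. These methods do not give a formula, and the number of response functions grows exponentially in the number of histories. The closest result that we know is that of \citet{shahn2026}. He bounds the value of an oracle treatment strategy by a backward recursion, and couples treatment branches through a common rank to attain the lower bound. His target does not involve the observed treatments. \citet{ohnishi2026} gives two-period bounds for other targets under latent ignorability. We know of no earlier description of the identified set for the longitudinal ATT.

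Several of our tools are classical. Averaging quantile functions gives the largest sum in convex order \citep{meilijson1979}. Our two martingales correspond to the threshold of \citet{rockafellar2000} and the risk-level process of \citet{pflug2016} for conditional value-at-risk, and mean-zero penalties give dual bounds in stochastic control \citep{brown2010}. The use of duality to protect causal bounds against poor nuisance estimates follows \citet{ji2023} and \citet{dorn2025}.

\section{Causal Effects}\label{sec:causal}

We observe $Z=(L_1,A_1,\dots,L_\tau,A_\tau,Y)\sim\P$. All variables take values in standard Borel spaces, and $Y\in[0,1]$. Write $L_{\tau+1}=Y$ and $H_t=(\bar A_{t-1},\bar L_t)$, so that $H_{\tau+1}=Z$. Fix Borel versions $g_t(\cdot\mid h_t)$ and $k_t(\cdot\mid a_t,h_t)$ of the conditional laws of $A_t$ and $L_{t+1}$. The data are generated by structural equations
\[
L_1=f_{L_1}(U),\qquad A_t=f_{A_t}(H_t,U_{A,t}),\qquad L_{t+1}=f_{L_{t+1}}(A_t,H_t,U).
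\]
The latent variable $U$ is arbitrary. In particular, the covariates and the outcome may share any unmeasured causes.

A modified treatment policy is a sequence of measurable maps $d_t(a_t,h_t)$. Its counterfactual trajectory starts at $L_1$ and is given by
\[
N_t=f_{A_t}(H^d_t,U^d_{A,t}),\qquad A^d_t=d_t(N_t,H^d_t),\qquad L^d_{t+1}=f_{L_{t+1}}(A^d_t,H^d_t,U),
\]
with outcome $Y(d)=L^d_{\tau+1}$. Here $N_t$ is the natural value of treatment. Let
\[
T=\min\{t: d_t(A_t,H_t)\ne A_t\}
\]
be the time of the first modification, with $T=\tau+1$ if there is none. For $t\le T$ we have $U^d_{A,t}=U_{A,t}$, so the two trajectories agree until $T$. The later errors are specified below.

\begin{definition}
The policy $d$ is a \emph{dynamic regime} if $d_t(a,h)$ does not depend on $a$. It is \emph{idempotent} if $d_t(d_t(a,h),h)=d_t(a,h)$ for all $t,a,h$.
\end{definition}

Static regimes, dynamic regimes and threshold policies such as $d_t(a,h)=\min(a,b)$ are idempotent. Shifts are not.

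\subsection{Definition of Causal Effects}

Let $w=w(Z)\in[0,1]$ be a known function of the observed data with $\E[w]>0$. The main case is $w=\one\{\bar A\in\B\}$ for a set $\B$ of treatment trajectories. We study
\[
\psi^*=\E[w\,Y(d)],\qquad \theta^*=\psi^*/\E[w].
\]
In the main case $\theta^*=\E[Y(d)\mid\bar A\in\B]$, and the effect on the treated is $\E[Y\mid \bar A\in\B]-\theta^*$. Only $\psi^*$ fails to be identified.

\begin{example}[The always treated]\label{ex:always}
Let treatment be binary, $d_t\equiv0$ and $\B=\{(1,\dots,1)\}$. Then $\theta^*$ is the mean outcome that the always treated would have had without treatment.
\end{example}

\begin{example}[High cumulative exposure]\label{ex:dose}
Let $\B$ contain the trajectories whose total dose exceeds a limit, and let $d$ withhold treatment or cap each dose. Then $\theta^*$ is the mean outcome that heavily exposed patients would have had under the restriction. If $Y$ is a binary adverse event and we take $w=Y\one\{\bar A\in\B\}$ instead, then $1-\theta^*$ is the probability of causation among the exposed cases.
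\end{example}

\subsection{Causal Identification}

Let $\P^d$ be the g-formula law. It is obtained from $\P$ by replacing each $g_t(\cdot\mid h)$ with its image under $d_t(\cdot,h)$.

\begin{assumption}[Sequential randomization]\label{as:sr}
$U,U_{A,1},\dots,U_{A,\tau}$ are mutually independent.
\end{assumption}

\begin{assumption}[Positivity]\label{as:pos}
$\P^d$ is absolutely continuous with respect to $\P$.
\end{assumption}

\begin{assumption}[Fresh decisions]\label{as:fresh}
For $t>T$, $U^d_{A,t}=U'_{A,t}$, where $(U'_{A,t})_t$ is a copy of $(U_{A,t})_t$ independent of all other exogenous variables.
\end{assumption}

Assumption~\ref{as:sr} holds by design in a sequentially randomized trial. Assumption~\ref{as:fresh} says that, once the two histories have separated, they are linked only through the patient's latent characteristics. It restricts nothing for a dynamic regime, which ignores natural values. For other policies it amounts to using, after time $T$, the stochastic version of the policy \citep{young2014}. It does not affect the law of $Y(d)$.

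Let $\M$ be the class of structural models that satisfy these assumptions and generate $\P$. We also consider a class $\M^*$ in which being overridden may affect individuals but not distributions. In $\M^*$ the counterfactual covariates after $T$ may use other functions $f'_{L_{t+1}}(A^d_t,H^d_t,U)$, provided that
\begin{equation}\label{eq:kernel}
L^d_{t+1}\mid(N_1,\dots,N_t,H^d_t)\ \sim\ k_t(\cdot\mid A^d_t,H^d_t)\qquad\text{for all }t.
\end{equation}
Lemma~\ref{lem:g} shows that $\M\subset\M^*$.

We now define the recursion. It is run twice, once with terminal value $F=w$ and the identity policy $e$, and once with $F=Y$ and $e=d$. Let $V$ be uniform on $(0,1)$ and independent of $Z$. Set $\bar Q^F_{\tau+1}(u\mid z)=F(z)$ for $0<u<1$, and for $t=\tau,\dots,1$ set
\begin{align}
Q^F_t(u\mid a,h)&=\text{the $u$-quantile of }\bar Q^F_{t+1}(V\mid H_{t+1})\text{ given }A_t=a,\ H_t=h,\label{eq:Lstep}\\
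\bar Q^F_t(u\mid h)&=\int Q^F_t\big(u\mid e_t(a,h),h\big)\,g_t(da\mid h).\label{eq:Astep}
\end{align}
Quantile functions are taken left-continuous. Let $\mu^F_t(a,h)$ and $\nu^F_t(h)$ be the laws on $[0,1]$ with quantile functions $Q^F_t$ and $\bar Q^F_t$. Step \eqref{eq:Lstep} says that $\mu^F_t$ is the mixture of the laws $\nu^F_{t+1}$ over the next covariate. Step \eqref{eq:Astep} averages quantile functions over the treatment. On $\{T\le\tau\}$ put
\[
q^w(u)=Q^w_T(u\mid A_T,H_T),\qquad q^Y(u)=Q^Y_T\big(u\mid d_T(A_T,H_T),H_T\big),
\]
and define
\begin{equation}\label{eq:bounds}
\begin{aligned}
\psi^+&=\E\Big[\one\{T>\tau\}\,wY+\one\{T\le\tau\}\int_0^1q^w(u)\,q^Y(u)\,du\Big],\\
\psi^-&=\E\Big[\one\{T>\tau\}\,wY+\one\{T\le\tau\}\int_0^1q^w(u)\,q^Y(1-u)\,du\Big].
\end{aligned}
\end{equation}

\begin{theorem}[Identified set]\label{thm:main}
Let $\P$ and $d$ satisfy Assumption~\ref{as:pos}.
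\begin{enumerate}
\item[(a)] For every policy, the set of values of $\psi^*$ over $\M^*$ is exactly $[\psi^-,\psi^+]$. In particular, the bounds hold in $\M$.
\item[(b)] For every idempotent policy, the set of values of $\psi^*$ over $\M$ is exactly $[\psi^-,\psi^+]$.
\item[(c)] For a dynamic regime, the set is still $[\psi^-,\psi^+]$ if the structural model is replaced by the assumptions that $Y(d)=Y$ on $\{T>\tau\}$ and that $Y(d)\indep A_t\mid H_t$ for all $t$.
\end{enumerate}
\end{theorem}

To interpret the result, consider the latent propensity $\E[w\mid U,A_T,H_T]$. It is the chance that a patient of a given latent type ends up in the subgroup. The function $q^w$ describes the most dispersed distribution of this propensity that is compatible with $\P$, and $q^Y$ does the same for the latent mean outcome. The proof constructs a single latent rank that is carried along the trajectory and attains both distributions at once. For a dynamic regime, $q^Y$ is simply the g-formula quantile function of $Y(d)$ given $H_T$.

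Applying the Fr\'echet--Hoeffding inequalities to $w$ and $Y(d)$ given $(A_T,H_T)$ amounts to mixing at the treatment steps too. The resulting bounds are valid, but they ignore the randomization of every treatment after $T$.

\setcounter{example}{0}
\begin{example}[continued]
On $\{A_1=1\}$, $q^w$ is the quantile function of the cumulative propensity $\prod_{t\ge2}g_t(1\mid H_t)$, given $L_1$, under the g-formula law for always treating. On $\{A_1=0\}$, $q^w=0$. For a numerical case, suppose that
\begin{equation}\label{eq:toy}
\begin{gathered}
\text{each $L_t$ is a fair coin given the past},\qquad g_t(1\mid H_t)=0.4+0.2L_t,\\
\text{and $Y$ is a fair coin given the past among the never treated.}
\end{gathered}
\end{equation}
With $\tau=2$, the identified set for $\E[Y(0,0)\mid A_1=A_2=1]$ is $[0.4,0.6]$. The Fr\'echet--Hoeffding interval is $[0,1]$.
\end{example}

The width of the set depends only on what the covariates reveal after time $T$. Let $\Delta^F_t=\E[F\mid H_{t+1}]-\E[F\mid A_t,H_t]$, computed under $\P$ for $F=w$ and under $\P^d$ for $F=Y$. Let $\Gamma^w$ be the expectation of $\sum_{t\ge T}(\Delta^w_t)^2$ under $\P$, starting from $(A_T,H_T)$. Let $\Gamma^Y$ be the expectation of $\sum_{t\ge T}(\Delta^Y_t)^2$ under $\P^d$, starting from $(A^d_T,H_T)$.

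\begin{corollary}[Point identification]\label{cor:point}
We have $\psi^+-\psi^-\le2\,\E\big[\one\{T\le\tau\}(\Gamma^w\Gamma^Y)^{1/2}\big]$. Moreover, $\psi^+=\psi^-$ if and only if $\Gamma^w\Gamma^Y=0$ almost surely on $\{T\le\tau\}$.
\end{corollary}

For a dynamic regime under which the outcome is not determined by $H_T$, the effect is therefore identified exactly when no covariate observed after $T$ changes the probability of belonging to the subgroup. This covers the subgroups ``treated at baseline'', ``ever treated'' and ``first treated at time $t$'', each compared with never treating.

When $\P$ is a finite table, each quantile function in the recursion takes no more values than there are trajectories. The bounds then require polynomially many arithmetic operations. Our next result shows that this depends on Assumption~\ref{as:fresh}.

\begin{theorem}[Shared decision errors]\label{thm:hard}
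Replace Assumption~\ref{as:fresh} by $U^d_{A,t}=U_{A,t}$ for all $t$. Given $\P$ as a finite table of rational numbers, it is strongly NP-hard to decide whether $1$ lies in the identified set for $\E[Y(d)\mid\bar A\in\B]$. This holds for $\tau=3$, a binary outcome, and the idempotent policy that sets $A_1$ to zero and leaves later treatments at their natural values.
\end{theorem}

\section{Semi-parametric Efficiency Theory}\label{sec:eff}

In this section and the next, $d$ is a dynamic regime and $Y$ is binary. We write $g^d_t=g_t(\{d_t(H_t)\}\mid H_t)$ and assume that $g^d_t\ge c_0>0$ on $\{T\ge t\}$. It suffices to treat $\psi^+$, since $\E[w]-\psi^-$ is the upper bound for the outcome $1-Y$.

Call a pair $(m,\lambda)$ \emph{admissible} if it consists of bounded functions $m_t(H_t)$, $t\le\tau+1$, and $\lambda_t(A_t,H_t)$, $t\le\tau$, such that $0\le m_{\tau+1}\le1$ and $m_{\tau+1}=Y$ on $\{T>\tau\}$. With $\lambda_0=0$, define
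\begin{equation}\label{eq:phi}
\varphi(m,\lambda)=w\,m_{\tau+1}-\sum_{t=1}^\tau\lambda_t(m_{t+1}-m_t)
=(w-\lambda_\tau)m_{\tau+1}+\sum_{t=1}^\tau m_t(\lambda_t-\lambda_{t-1}).
\end{equation}

\begin{definition}
An admissible pair is a \emph{solution} if
\begin{enumerate}
\item[(i)] $\E[m_{t+1}\mid A_t,H_t]=m_t$ for all $t$;
\item[(ii)] $\E[\lambda_t\mid H_t]=\lambda_{t-1}$ for all $t$;
\item[(iii)] $(w-\lambda_\tau)m_{\tau+1}=(w-\lambda_\tau)_+$ on $\{T\le\tau\}$.
\end{enumerate}
\end{definition}

Thus $m$ is a martingale that moves only at covariate steps, and $\lambda$ is a martingale that moves only at treatment steps. One can read $m_t$ as $\E[Y(d)\mid H_t]$ in the least favourable model. The Appendix constructs a solution from the recursion in one forward pass. For differentiability we exclude ties, as is usual for bounds.

\begin{condition}[No ties]\label{cond:ties}
For each $t$, almost surely on $\{T\le t\}$, either $w$ is constant given $(A_t,H_t)$, or $Q^w_t(\cdot\mid A_t,H_t)$ is continuous and strictly increasing on $(0,1)$.
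\end{condition}

The condition is meant for continuous covariates. It is automatic at $t=\tau$ when $w=\one\{\bar A\in\B\}$.

\begin{theorem}[Efficient influence function]\label{thm:eif}
A solution exists and can be bounded in terms of $c_0$ and $\tau$. For every solution $(m,\lambda)$ and every admissible $(m',\lambda')$,
\begin{equation}\label{eq:vm}
\E[\varphi(m',\lambda')]=\psi^+-R(m',\lambda'),
\end{equation}
where
\[
R(m',\lambda')=\sum_{t=1}^\tau\E\big[(\lambda'_t-\lambda_t)\{(m'_{t+1}-m_{t+1})-(m'_t-m_t)\}\big]+\E\big[|w-\lambda_\tau|\,|m'_{\tau+1}-m_{\tau+1}|\big].
\]
Under Condition~\ref{cond:ties}, all solutions give the same $\varphi(m,\lambda)$ almost surely. In that case $\psi^+$ is pathwise differentiable in the non-parametric model, with efficient influence function $\varphi(m,\lambda)-\psi^+$.
\end{theorem}

The sum in $R$ is a product of errors. The last term is the excess risk of a classifier for the sign of $w-\lambda_\tau$.

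\section{Riesz representers}\label{sec:riesz}

When $w\equiv1$, a solution is obtained with $\lambda_t=1-\one\{T>t\}/\prod_{s\le t}g^d_s$. Then $1-\lambda_t$ is the usual Riesz representer, and $\varphi$ is the estimating function of \citet{bang2005}. For a general subgroup, $\lambda$ takes over this role, and it too minimizes a convex loss.

\begin{corollary}\label{cor:dual}
Over bounded $\lambda$ that satisfy (ii),
\begin{equation}\label{eq:dual}
\psi^+=\min_\lambda\ \E\big[\one\{T>\tau\}(w-\lambda_\tau)Y+\one\{T\le\tau\}(w-\lambda_\tau)_+\big].
\end{equation}
\end{corollary}

The variables $\lambda_\tau$ allowed here are the bounded scores of the treatment mechanism. So \eqref{eq:dual} subtracts a score from the subgroup indicator and applies the worst-case bound to the residual. Every score gives a valid bound, and the best score gives the sharp one.

\section{Estimation}\label{sec:est}

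\subsection{Substitution estimator}

For any policy and any $Y\in[0,1]$, the recursion can be fitted directly. For $t=\tau,\dots,1$:
\begin{enumerate}
\item Evaluate the fitted $\bar Q^F_{t+1}$ at $H_{t+1}$ and at an independent uniform level. Run a quantile regression of the result on $(A_t,H_t)$.
\item Evaluate the fitted quantile at $(e_t(A_t,H_t),H_t)$. Run a mean regression of the result on $H_t$, for each level $u$.
\end{enumerate}
We require the fits to be nondecreasing in $u$ with values in $[0,1]$. The local error of a step is the $L^1(du)$ distance between its fit and the exact step applied to the same fitted input. Let $\delta^F_t$ be the mean of the sum of the two local errors at time $t$, under $\P$ for $F=w$ and under $\P^d$ for $F=Y$.

\begin{proposition}\label{prop:sub}
Replacing $q^w$ and $q^Y$ by their fits changes each bound in \eqref{eq:bounds} by at most $\sum_t(\delta^w_t+\delta^Y_t)$.
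\end{proposition}

\subsection{Cross-fitted one-step estimator}

Return to the setting of Section~\ref{sec:eff}, and split $n$ independent observations into a fixed number $J$ of equal folds \citep{chernozhukov2018}. For fold $j$, fit an admissible pair $(\hat m_j,\hat\lambda_j)$ on the other folds. Let $\hat\psi^+$ be the sample mean of $\varphi(\hat m_j,\hat\lambda_j)$, with each observation evaluated at the pair for its fold. We take the fits to be uniformly bounded, so that $|\varphi(\hat m_j,\hat\lambda_j)|\le C$ for a constant $C$.

\begin{theorem}\label{thm:est}
\begin{enumerate}
\item[(a)] Suppose that the fits converge in $L^2(\P)$, in probability, to a solution $(m,\lambda)$, and that $R(\hat m_j,\hat\lambda_j)=o_P(n^{-1/2})$ for each $j$. Then
\[
\sqrt n(\hat\psi^+-\psi^+)\leadsto N\big(0,\operatorname{Var}\varphi(m,\lambda)\big).
\]
Under Condition~\ref{cond:ties} the estimator is efficient.
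\item[(b)] Suppose that the $g_t$ are known. Centre the increments of $\hat\lambda_j$ so that (ii) holds, and set $\hat m_{j,\tau+1}=\one\{w>\hat\lambda_{j,\tau}\}$ on $\{T\le\tau\}$. Then for any learners, any $n$ and any $\alpha\in(0,1)$,
\[
\Pr\Big\{\psi^*\le\psi^+\le\hat\psi^++C\sqrt{2J\log(J/\alpha)/n}\Big\}\ge1-\alpha .
\]
If each $\hat\lambda_{j,\tau}$ is $L^1(\P)$-consistent for a minimizer of \eqref{eq:dual}, this limit converges to $\psi^+$ in probability.
\end{enumerate}
\end{theorem}

The rate condition in (a) is of the usual kind. Suppose that the errors of $\hat\lambda$ in supremum norm and of $\hat m$ in $L^1(\P)$ are at most $\epsilon_n$, and that $\hat m_{\tau+1}=m_{\tau+1}$ wherever $|w-\lambda_\tau|>\epsilon_n$. Suppose also that $\P(T\le\tau,\,0<|w-\lambda_\tau|\le x)=O(x)$. Then $R=O(\epsilon_n^2)$, so $\epsilon_n=o(n^{-1/4})$ suffices. Inference for $\theta^*$ and for the effect on the treated follows by the delta method.

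\section{Long follow-up}\label{sec:long}

Each covariate step adds ambiguity, so one might expect the bounds to become trivial as $\tau$ grows. We show that this does not happen for cumulative exposures.

For each $\tau$, take a law $\P$, any policy satisfying Assumption~\ref{as:pos}, and an integrable statistic $S=S(Z)$, such as a standardized total dose. Let $w=\one\{S>c\}$ for a fixed $c$. On $\{T\le\tau\}$ write $S=S_0+\sum_tx_t+\sum_ty_t$, where $S_0=\E[S\mid A_T,H_T]$ and
\[
x_t=\one\{t>T\}\big(\E[S\mid A_t,H_t]-\E[S\mid H_t]\big),\qquad
y_t=\one\{t\ge T\}\big(\E[S\mid H_{t+1}]-\E[S\mid A_t,H_t]\big).
\]
The $x_t$ come from treatment decisions and the $y_t$ from covariates. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Gaussian limit]\label{thm:long}
As $\tau\to\infty$, suppose that $\P(T\le\tau)\to1$, that $S_0=O_P(1)$, and that all $|x_t|$ and $|y_t|$ are bounded by a deterministic sequence tending to zero. Suppose that $\sum_tx_t^2\to\sigma_A^2$ and $\sum_ty_t^2\to\sigma_L^2$ in probability, for positive constants $\sigma_A,\sigma_L$. Then
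\[
\psi^\pm=\E\Big[\one\{T\le\tau\}\int_0^1q^Y(u)\,\Phi\Big(\frac{S_0-c\pm\sigma_L\Phi^{-1}(u)}{\sigma_A}\Big)du\Big]+o(1).
\]
\end{theorem}

The limiting endpoints are the values obtained when, given $(A_T,H_T)$, the latent mean outcome and the exposure are joined by a Gaussian copula with correlation $\pm\rho$. Here
\[
\rho^2=\sigma_L^2/(\sigma_A^2+\sigma_L^2)
\]
is the share of the variance of exposure that is due to covariate feedback. It depends only on the observed law, so it is not a sensitivity parameter.

\begin{example}[continued]
Under \eqref{eq:toy}, let $d_t\equiv0$, $S=\tau^{-1/2}\sum_t(A_t-1/2)$ and $c=0$. Then $S_0\to0$, $\sigma_A^2=0.24$ and $\sigma_L^2=0.01$, so $\rho=0.2$. Consider the patients treated more than half of the time. By the formula for normal orthant probabilities, the identified set for their risk without treatment converges to
\[
\tfrac12\pm\pi^{-1}\arcsin\rho\approx[0.436,\,0.564].
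\]
The Fr\'echet--Hoeffding interval converges to $[0,1]$.
\end{example}

\section{Discussion}\label{sec:disc}

The effect of a time-varying treatment on those who actually received it can be analysed under the assumptions already made for the g-formula. The price of using the observed subgroup is an interval. That interval has a closed form, it is narrow when covariates have little influence on subgroup membership, and it can stay narrow over arbitrarily long follow-up.

Some questions remain open. For shifts and other policies that are not idempotent, we prove that the bounds are valid in $\M$ but sharp only in $\M^*$. The obstacle is that one treatment history can then be factual for one patient and counterfactual for another, and the two roles call for different couplings. For a contrast between two policies in the same subgroup, differencing the endpoints is valid but need not be sharp. Our efficiency theory covers dynamic regimes and binary outcomes only, and we have not studied the estimators in simulations or in data.

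\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}

For laws $\kappa,\mu$ on $[0,1]$ with quantile functions $Q_\kappa,Q_\mu$, let
\[
\mathcal C(\kappa,\mu)=\int_0^1Q_\kappa(u)Q_\mu(u)\,du=\int_0^1\!\!\int_0^1\min\big\{\kappa((x,1]),\,\mu((y,1])\big\}\,dx\,dy .
\]
The first form is linear in each quantile function. The second shows that $\mathcal C$ is jointly concave under mixing of laws.

We also use the distributional transform \citep{ruschendorf2009}. If $X\sim\mu$ and $V$ is an independent uniform variable, then $\xi=\mu([0,X))+V\mu(\{X\})$ is uniform and $Q_\mu(\xi)=X$ almost surely. On standard Borel spaces, conditional laws can be chosen jointly measurable in a parameter, and every kernel can be realized as a measurable function of its argument and one uniform variable \citep{kallenberg2021}.

\begin{lemma}\label{lem:g}
Every model in $\M$ satisfies \eqref{eq:kernel}.
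\end{lemma}

\begin{proof}
Let $\pi_t(\cdot\mid h)$ be the law of $U$ given $H_t=h$. By Assumption~\ref{as:sr} it is also the law of $U$ given $(A_t,H_t)=(a,h)$. Hence, for $\P$-almost every $(a,h)$, the image of $\pi_t(\cdot\mid h)$ under $u\mapsto(f_{L_{t+1}}(a,h,u),u)$ is $k_t(dl\mid a,h)\,\pi_{t+1}(du\mid h,a,l)$. By Assumption~\ref{as:pos}, the same holds for $\P^d$-almost every $(a,h)$.

Suppose that $H^d_t$ follows $\P^d$ and that $U$ has law $\pi_t(\cdot\mid H^d_t)$ given $(N_1,\dots,N_{t-1},H^d_t)$. This is true for $t=1$. The error $U^d_{A,t}$ is independent of $U$ and of the past. So $N_t$ has conditional law $g_t(\cdot\mid H^d_t)$, and conditioning on it leaves the law of $U$ unchanged. The factorization above now gives \eqref{eq:kernel} at time $t$, and the induction hypothesis at time $t+1$.
\end{proof}

\begin{lemma}\label{lem:one}
Start a trajectory from $(a_t,h_t)$. Let its covariates follow the kernels $k_s$, and let its treatments follow the images of $g_s$ under $e_s$. Let $X\in[0,1]$ have law $\kappa$, and suppose that $A_s\indep X\mid H_s$ for every $s>t$. Then $\E[FX]\le\mathcal C(\kappa,\mu^F_t(a_t,h_t))$.
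\end{lemma}

\begin{proof}
Write $\kappa(\cdot)$ for conditional laws of $X$. The inequality
\[
\E[FX\mid H_{s+1}]\le\mathcal C\big(\kappa(H_{s+1}),\nu^F_{s+1}(H_{s+1})\big)
\]
is an equality for $s=\tau$. Suppose it holds for some $s\ge t$. Averaging over $L_{s+1}$ and using concavity gives
\[
\E[FX\mid A_s,H_s]\le\mathcal C\big(\kappa(A_s,H_s),\mu^F_s(A_s,H_s)\big).
\]
For $s=t$ this is the claim. For $s>t$ we have $\kappa(A_s,H_s)=\kappa(H_s)$. Averaging over $A_s$, linearity and \eqref{eq:Astep} then give the first inequality with $s-1$ in place of $s$.
\end{proof}

\paragraph{Validity.}
Take a model in $\M^*$. On $\{T>\tau\}$ we have $Y(d)=Y$. The event $\{T=t\}$ is determined by $(A_t,H_t)$, so we may argue conditionally on $(A_t,H_t)$ within it.

The observed continuation is a function of $U$ and $(U_{A,s})_{s>t}$. The counterfactual continuation is a function of $U$ and $(U'_{A,s})_{s>t}$. These three groups of variables are independent. Put $X=\E[Y(d)\mid U]$, and let $\xi$ be its distributional transform, formed with a new uniform variable. Then
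\[
\E[wY(d)]=\E[wX]\le\int_0^1Q_X\,q^w\,du=\E[X\,q^w(\xi)]=\E[Y(d)\,q^w(\xi)]\le\int_0^1q^w\,q^Y\,du .
\]
The first inequality is Lemma~\ref{lem:one} for the observed trajectory and the variable $X$. The second is Lemma~\ref{lem:one} for the counterfactual trajectory, which has the required kernels by \eqref{eq:kernel}, and the variable $q^w(\xi)$. Thus $\psi^*\le\psi^+$.

For almost every $u$ we have $Q^{1-Y}_t(u)=1-Q^Y_t(1-u)$. Also $\int q^w\,du=\E[w\mid A_T,H_T]$. The upper bound for $1-Y$ is therefore $\E[w]-\psi^-$, which gives $\psi^*\ge\psi^-$.

\paragraph{Attainment.}
Fix $F$, $t$ and $(a,h)$. Draw $L\sim k_t(\cdot\mid a,h)$ and an independent uniform $\xi'$. The variable $\bar Q^F_{t+1}(\xi'\mid h,a,L)$ has law $\mu^F_t(a,h)$. Let $\xi$ be its distributional transform, and let $K^F_t(\cdot\mid\xi,a,h)$ be the conditional law of $(L,\xi')$ given $\xi$. By construction, if $\xi$ is uniform and $(L,\xi')$ is drawn from $K^F_t(\cdot\mid\xi,a,h)$, then
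\begin{equation}\label{eq:rank}
(L,\xi')\sim k_t(\cdot\mid a,h)\otimes\mathrm{Uniform}(0,1),\qquad
\bar Q^F_{t+1}(\xi'\mid h,a,L)=Q^F_t(\xi\mid a,h)\quad\text{a.s.}
\end{equation}

Let $U=(L_1,\xi_1,V_1,\dots,V_\tau)$ have independent components, with $L_1$ distributed as under $\P$ and the others uniform. Let $f_{A_t}$ realize $g_t$. Along a trajectory, use $V_t$ to draw $(L_{t+1},\xi_{t+1})$ from $K^F_t(\cdot\mid\xi_t,A_t,H_t)$. In the observed world take $F=Y$ for $t<T$ and $F=w$ for $t\ge T$. In the counterfactual world take $F=Y$ throughout, and call the ranks $\xi^d_t$. The rank $\xi_t$ can be recomputed from $H_t$ and $U$, so these rules define structural functions. The two worlds agree up to $T$, and $\xi^d_T=\xi_T$.

In each world, the error for the natural treatment at time $t$ is independent of $U$ and of the past. By \eqref{eq:rank} and induction, the current rank is therefore uniform given that world's history and natural values up to time $t$, and the next covariate has kernel $k_t$. Hence the model generates $\P$, satisfies \eqref{eq:kernel}, and belongs to $\M^*$.

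Now work on $\{T=t\}$, and let $M_s=Q^w_s(\xi_s\mid A_s,H_s)$ for $s\ge t$. Both $H_{s+1}$ and $\xi_{s+1}$ are functions of $(U,A_s,H_s)$. For $s<\tau$, \eqref{eq:Astep} and \eqref{eq:rank} give
\[
\E[M_{s+1}\mid U,A_s,H_s]=\bar Q^w_{s+1}(\xi_{s+1}\mid H_{s+1})=M_s,
\]
and \eqref{eq:rank} gives $M_\tau=w$. Therefore $\E[w\mid U,A_t,H_t]=q^w(\xi_t)$. The same argument in the counterfactual world gives $\E[Y(d)\mid U,A_t,H_t]=q^Y(\xi_t)$. Given $(U,A_t,H_t)$, the variables $w$ and $Y(d)$ are independent. Given $(A_t,H_t)$, the rank $\xi_t$ is uniform. It follows that $\psi^*=\psi^+$.

Using $1-Y$ in place of $Y$ attains $\psi^-$. Adding to $U$ an independent coin that chooses between these two models preserves all the kernels and attains every intermediate value. This proves (a).

If $d$ is idempotent, the counterfactual trajectory satisfies $d_s(A^d_s,H^d_s)=A^d_s$ for all $s$. The observed-world rule, applied to this trajectory, therefore selects $F=Y$ at every step. Both worlds then use the same structural functions, so the models belong to $\M$. This proves (b).

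For (c), Assumption~\ref{as:pos} gives $g_t(\{d_t(H_t)\}\mid H_t)>0$ almost surely on $\{T\ge t\}$. On that event the law of $Y(d)$ given $(A_t,H_t)$ equals its law given $A_t=d_t(H_t)$ and $H_t$. By backward induction this law is $\mu^Y_t(d_t(H_t),H_t)$. So $q^Y$ is the quantile function of $Y(d)$ given $(A_T,H_T)$, and Lemma~\ref{lem:one} with $X=Y(d)$ and $X=1-Y(d)$ gives the bounds. In $\M$, $Y(d)$ is a function of $U$, so the models of part (b) satisfy the assumptions of (c). \qed

\subsection{Proofs of Corollary~\ref{cor:point} and Proposition~\ref{prop:sub}}

Let $v_t$ and $\bar v_t$ be the variances of $\mu^F_t$ and $\nu^F_t$, and take expectations under $\P$ for $F=w$ and $\P^d$ for $F=Y$. The means of these laws are $\E[F\mid A_t,H_t]$ and $\E[F\mid H_t]$. Hence
\[
v_t=\E[\bar v_{t+1}+(\Delta^F_t)^2\mid A_t,H_t],\qquad \bar v_t\le\E[v_t\mid H_t],\qquad \bar v_{\tau+1}=0,
\]
where the inequality is Jensen's. An average of nondecreasing functions is constant only if almost all of them are constant. So $\bar v_t=0$ if and only if $\E[v_t\mid H_t]=0$. It follows that $v_T\le\Gamma^F$, and that $v_T=0$ if and only if $\Gamma^F=0$. The bound on the width now follows from the Cauchy--Schwarz inequality. Finally,
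\[
\psi^+-\psi^-=\E\Big[\one\{T\le\tau\}\int_{1/2}^1\{q^w(u)-q^w(1-u)\}\{q^Y(u)-q^Y(1-u)\}\,du\Big].
\]
Both factors are nonnegative and nondecreasing in $u$. The integral therefore vanishes exactly when $q^w$ or $q^Y$ is constant. This proves the corollary.

For the proposition, recall that the $L^1$ distance between two quantile functions equals that between the corresponding distribution functions. Step \eqref{eq:Lstep} averages distribution functions, and step \eqref{eq:Astep} averages quantile functions. In each step, the distance between outputs is therefore at most the mean distance between inputs. By iteration, the error in $q^F$ is at most the conditional expectation of the sum of the local errors from time $T$ onward. The sum is taken along the observed trajectory for $F=w$, and along the counterfactual trajectory, which has law $\P^d$, for $F=Y$. Since all the quantile functions lie in $[0,1]$, the error in each product in \eqref{eq:bounds} is at most the sum of the two errors. \qed

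\subsection{Proof of Theorem~\ref{thm:hard}}

We reduce from \textsc{3-Partition}, which is strongly NP-complete \citep{garey1979}. An instance consists of integers $n_1,\dots,n_{3r}$ in $(b/4,b/2)$ with sum $rb$. It asks whether they can be split into $r$ groups, each with sum $b$. Define $\P$ as follows. The covariate $L_1$ is constant and $A_1$ is a fair coin.
\begin{itemize}
\item If $A_1=1$, then $L_2=0$ and $A_2=i$ with probability $n_i/(rb)$. Independently, $L_3$ is Bernoulli$(1/r)$. Finally $A_3=L_3$ and $Y=0$.
\item If $A_1=0$, then $L_2$ and $A_2$ are independent and uniform on $\{1,\dots,r\}$. Finally $L_3=A_3=0$ and $Y=\one\{A_2=L_2\}$.
\end{itemize}
Let $\B=\{a_1=1,a_3=1\}$. Positivity holds, because $\P^d=\P(\cdot\mid A_1=0)$.

Take any model generating $\P$. Let $I$ be the value of $A_2$ when $A_1=1$; it is a function of $U_{A,2}$. Let $W$ be the value of $L_2$ when $A_1=0$, and let $\mathcal K$ be the set of $i$ for which $L_3=1$ when $(A_1,A_2)=(1,i)$. Both are functions of $U$. Let $E_j$ be the event that $U_{A,2}$ produces $A_2=j$ when $(A_1,L_2)=(0,j)$. Matching $\P$ forces $W$ to be uniform and $\Pr(E_j)=\Pr(i\in\mathcal K)=1/r$ for all $i$ and $j$.

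The coin $A_1$ is independent of $U$ and of the later errors. Hence $Y(d)$ is almost surely the indicator of $E_W$, and $\theta^*=\Pr(E_W\mid I\in\mathcal K)$. Both events have probability $1/r$, so $\theta^*=1$ only if they coincide almost surely. In that case Fubini's theorem gives $\mathcal K=\mathcal K_W$ almost surely, where $\mathcal K_j=\{i:\Pr(E_j\mid I=i)=1\}$, and it gives $\Pr(I\in\mathcal K_j)=1/r$. Each $\mathcal K_j$ thus has sum $b$. Since $\Pr(i\in\mathcal K)=1/r$, each $i$ lies in exactly one $\mathcal K_j$. These sets solve the instance.

Conversely, suppose that $\mathcal K_1,\dots,\mathcal K_r$ solve the instance. Take $U=W$ uniform and $U_{A,2}=I$. When $A_1=1$, let $A_2=I$ and $L_3=\one\{A_2\in\mathcal K_W\}$. When $A_1=0$, let $L_2=W$ and let $A_2$ be the index of the group containing $I$. This model generates $\P$ and has $\theta^*=1$. \qed

\subsection{Additional Results}

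In this subsection we drop the superscript $w$. Call $x$ a \emph{$u$-quantile} of $\mu$ if
\begin{equation}\label{eq:quant1}
\mu((-\infty,x))\le u\le\mu((-\infty,x]).
\end{equation}
Equivalently,
\begin{equation}\label{eq:quant2}
Q_\mu(u)\le x\le Q_\mu(u+),
\end{equation}
where the left inequality is void at $u=0$ and the right inequality is void at $u=1$. When $x$ is restricted to $[0,1]$, we may instead set $Q_\mu(0)=0$ and $Q_\mu(1+)=1$.

\begin{lemma}\label{lem:pd}
Let $p\in[0,1]$ be a function of $(A_T,H_T)$. On $\{T\le\tau\}$ there are $[0,1]$-valued variables $m_t$ and $\lambda_t$, for $t\ge T$, with the following properties. We have $m_T=p$, $m_t$ is a function of $H_t$ for $t>T$, and $\lambda_t$ is a function of $(A_t,H_t)$. Property (i) holds for $t\ge T$, (ii) holds for $t>T$, and (iii) holds. Moreover,
\[
\E[w\,m_{\tau+1}\mid A_T,H_T]=\int_{1-p}^1q^w(u)\,du .
\]
\end{lemma}

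\begin{proof}
Write $u_t=1-m_t$, and start from $u_T=1-p$ and $\lambda_T=Q_T(u_T)$. Suppose that $\lambda_t$ is a $u_t$-quantile of $\mu_t$.

By \eqref{eq:quant1} there is $\beta\in[0,1]$, measurable in $(A_t,H_t)$, with $u_t=\mu_t([0,\lambda_t))+\beta\mu_t(\{\lambda_t\})$. Set
\[
u_{t+1}=\nu_{t+1}([0,\lambda_t))+\beta\,\nu_{t+1}(\{\lambda_t\}).
\]
Since $\mu_t$ is the mixture of the $\nu_{t+1}$, property (i) holds. Also, $\lambda_t$ is a $u_{t+1}$-quantile of $\nu_{t+1}$.

If $t<\tau$, then by \eqref{eq:quant2} there is $\gamma\in[0,1]$, measurable in $H_{t+1}$, such that $\lambda_t=(1-\gamma)\bar Q_{t+1}(u_{t+1})+\gamma\bar Q_{t+1}(u_{t+1}+)$. Set
\[
\lambda_{t+1}=(1-\gamma)Q_{t+1}(u_{t+1})+\gamma\,Q_{t+1}(u_{t+1}+).
\]
By \eqref{eq:Astep} and bounded convergence, property (ii) holds. Also, $\lambda_{t+1}$ is a $u_{t+1}$-quantile of $\mu_{t+1}$, so the induction continues. At the end, $\lambda_\tau$ is a $u_{\tau+1}$-quantile of the point mass at $w$. This is property (iii).

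If $x$ is a $u$-quantile of $\mu$, then $\int_u^1Q_\mu=\int(y-x)_+\,\mu(dy)+x(1-u)$. Taking $x=\lambda_t$ gives
\[
\int_{u_t}^1Q_t=\E\Big[\int_{u_{t+1}}^1\bar Q_{t+1}\Bigm| A_t,H_t\Big].
\]
For $t>T$, \eqref{eq:Astep} gives $\int_{u_t}^1\bar Q_t=\E[\int_{u_t}^1Q_t\mid H_t]$. Iterating these two identities until $\int_{u_{\tau+1}}^1\bar Q_{\tau+1}=w\,m_{\tau+1}$ proves the last claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:eif} and Corollary~\ref{cor:dual}}

\paragraph{Existence.}
On $\{T\ge t\}$ let $m_t$ be the mean of $Y$ given $H_t$ under $\P^d$. Then $q^Y(u)=\one\{u>1-m_T\}$. For $t\ge T$, apply Lemma~\ref{lem:pd} with $p=m_T$. For $t<T$, define recursively
\[
\lambda_t=\big(\lambda_{t-1}-\E[\lambda_t\one\{T=t\}\mid H_t]\big)/g^d_t .
\]
The conditional expectation involves only values supplied by the lemma. Properties (i)--(iii) hold, $|\lambda_t|\le(|\lambda_{t-1}|+1)/c_0$, and $\E[w\,m_{\tau+1}]=\psi^+$.

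\paragraph{Expansion.}
Let $(m,\lambda)$ be any solution, and let $v=\E[w\,m_{\tau+1}]$. By (i) and the first form in \eqref{eq:phi}, $\E\varphi(m,\lambda')=v$ for every $\lambda'$. By (ii), (iii) and the second form,
\[
\E\varphi(m',\lambda)=v-\E\big[|w-\lambda_\tau|\,|m'_{\tau+1}-m_{\tau+1}|\big].
\]
Direct expansion gives
\[
\varphi(m',\lambda')=\varphi(m,\lambda')+\varphi(m',\lambda)-\varphi(m,\lambda)-\sum_t(\lambda'_t-\lambda_t)\{(m'_{t+1}-m_{t+1})-(m'_t-m_t)\}.
\]
This proves \eqref{eq:vm} with $v$ in place of $\psi^+$. If $(m',\lambda')$ is another solution, with value $v'$, then $v'=\E\varphi(m',\lambda)\le v$. By symmetry $v'=v$, so $v=\psi^+$.

If $\lambda'$ satisfies (ii), the loss in \eqref{eq:dual} equals $\max_{m'}\E\varphi(m',\lambda')$. This is at least $\E\varphi(m,\lambda')=\psi^+$, with equality at $\lambda'=\lambda$. Corollary~\ref{cor:dual} follows.

\paragraph{Uniqueness of $\varphi$.}
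Take any solution and write $u_t=1-m_t$. By (i), $u_t\in[0,1]$. On $\{T\le\tau\}$, (iii) says that $\lambda_\tau$ is a $u_{\tau+1}$-quantile of $\nu_{\tau+1}$. Suppose that $\lambda_t$ is a $u_{t+1}$-quantile of $\nu_{t+1}$ on $\{T\le t\}$. Averaging \eqref{eq:quant1} and using (i) shows that it is a $u_t$-quantile of $\mu_t$. On $\{T<t\}$, averaging \eqref{eq:quant2} and using (ii) shows that $\lambda_{t-1}$ is a $u_t$-quantile of $\nu_t$. So these relations hold for all $t\ge T$.

We now move forward in time and show that the first form in \eqref{eq:phi} does not depend on the solution. On $\{T\ge t\}$, $m_t$ is determined by (i) and positivity. Once $m_t\in\{0,1\}$, it stays constant and the remaining terms of the sum vanish. Suppose instead that $0<m_t<1$ and that $m_t$ is determined. There are three cases.
\begin{itemize}
\item Let $t\ge T$ and let $Q_t$ be continuous and strictly increasing. Then $\lambda_t=Q_t(u_t)$. Since $\mu_t$ has no atoms, $u_{t+1}=\nu_{t+1}([0,\lambda_t])$ almost surely. Both are determined.
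\item Let $t\ge T$ and let $w$ be constant given $(A_t,H_t)$. For each $s\ge t$, $\mu_s$ is the point mass at $w$, so either $\lambda_s=w$ or $m_{s+1}=m_s$. Hence $\lambda_t=w$ and $w\,m_{\tau+1}-\sum_{s\ge t}\lambda_s(m_{s+1}-m_s)=w\,m_t$.
\item Let $t<T$. Then $\lambda_t$ is determined by (ii) from $\lambda_{t-1}$ and the values of $\lambda_t$ on $\{T=t\}$. These are covered by induction and the first two cases.
\end{itemize}
Under Condition~\ref{cond:ties} the cases are exhaustive.

\paragraph{Differentiability.}
We use a standard perturbation argument for saddle values \citep{bonnans2000}. Let $d\P_\epsilon=(1+\epsilon s)\,d\P$, with $s$ bounded and of mean zero. For small $|\epsilon|$ there are uniformly bounded solutions $(m^\epsilon,\lambda^\epsilon)$ under $\P_\epsilon$. Applying \eqref{eq:vm} under both laws gives
\[
\E_\epsilon\varphi(m,\lambda^\epsilon)\le\psi^+(\P_\epsilon)=\E_\epsilon\varphi(m^\epsilon,\lambda),\qquad
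\E\varphi(m^\epsilon,\lambda)\le\psi^+(\P)=\E\varphi(m,\lambda^\epsilon).
\]
Therefore
\begin{equation}\label{eq:sandwich}
\epsilon\,\E[s\,\varphi(m,\lambda^\epsilon)]\le\psi^+(\P_\epsilon)-\psi^+(\P)\le\epsilon\,\E[s\,\varphi(m^\epsilon,\lambda)].
\end{equation}
In particular, $\psi^+(\P_\epsilon)\to\psi^+(\P)$.

Any sequence $\epsilon\to0$ has a subsequence along which $(m^\epsilon,\lambda^\epsilon)$ converges weakly in $L^2(\P)$ to an admissible pair $(m^0,\lambda^0)$. Testing against bounded functions of the past shows that (i) and (ii) pass to the limit. We have $\E\varphi(m^0,\lambda)=\lim\E_\epsilon\varphi(m^\epsilon,\lambda)=\psi^+$, so $R(m^0,\lambda)=0$ and $(m^0,\lambda)$ is a solution. For every admissible $m'$,
\[
\E\varphi(m',\lambda^0)=\lim\E_\epsilon\varphi(m',\lambda^\epsilon)\le\psi^+=\E\varphi(m,\lambda^0).
\]
So $m_{\tau+1}$ maximizes $\E[(w-\lambda^0_\tau)m'_{\tau+1}]$, and $(m,\lambda^0)$ is also a solution.

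The function $\varphi$ is affine in each argument and is the same for all solutions. Both expectations in \eqref{eq:sandwich} therefore converge to $\E[s\,\varphi(m,\lambda)]$, which is the pathwise derivative. Bounded scores are dense in the non-parametric tangent space, so $\varphi(m,\lambda)-\psi^+$ is the efficient influence function. \qed

\subsection{Proof of Theorem~\ref{thm:est}}

Condition on the training data for fold $j$. In (a), boundedness and consistency imply that $\varphi(\hat m_j,\hat\lambda_j)-\varphi(m,\lambda)$ has variance $o_P(1)$. By \eqref{eq:vm}, its mean is $o_P(n^{-1/2})$. Chebyshev's inequality shows that $\hat\psi^+$ equals the sample mean of $\varphi(m,\lambda)$ up to $o_P(n^{-1/2})$. The central limit theorem and Theorem~\ref{thm:eif} finish the proof.

In (b), the second form in \eqref{eq:phi} shows that the conditional mean of $\varphi(\hat m_j,\hat\lambda_j)$ is the loss \eqref{eq:dual} at $\hat\lambda_j$. This is at least $\psi^+$. Apply Hoeffding's inequality at level $\alpha/J$ to the $n/J$ observations in each fold, and take a union bound. The last claim holds because the loss is $1$-Lipschitz in $\lambda_\tau$ for the $L^1(\P)$ norm. \qed

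\subsection{Proof of Theorem~\ref{thm:long}}

Work conditionally on $\{T\le\tau\}$, and let $G(u)=\Phi(\{S_0-c+\sigma_L\Phi^{-1}(u)\}/\sigma_A)$. It is enough to show that, for every sequence of $[0,1]$-valued functions $p$ of $(A_T,H_T)$,
\begin{equation}\label{eq:goal}
\E\int_{1-p}^1\{q^w(u)-G(u)\}\,du\to0 .
\end{equation}
Indeed, let $p_y$ be the Lebesgue measure of $\{u:q^Y(u)>y\}$. For almost every $u$,
\[
q^Y(u)=\int_0^1\one\{u>1-p_y\}\,dy,\qquad q^Y(1-u)=\int_0^1(1-\one\{u>p_y\})\,dy.
\]
The theorem follows from \eqref{eq:goal} with $p=p_y$, $p=1-p_y$ and $p=1$, by dominated convergence in $y$.

Take $(m,\lambda)$ from Lemma~\ref{lem:pd}. Put $D=(p,\lambda_T,S_0)$, $S_A=\sum x_t$ and $S_L=\sum y_t$. Set all later increments to zero once the running sum of their squares exceeds $\sigma_A^2+\sigma_L^2+1$. This changes them with vanishing probability and keeps them martingale differences. It also makes the variances of $S_A$ and $S_L$ bounded. Every subsequence therefore has a further subsequence along which $(D,S_A,S_L,m_{\tau+1},\lambda_\tau)$ converges in law. Denote the limit by $(D,S_A,S_L,m,\lambda)$, with $D=(p,\lambda_*,S_0)$.

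Following \citet{mcleish1974}, for real $a,b$ let $\Pi_A=\prod_t(1+\mathrm{i}ax_t)$ and $\Pi_L=\prod_t(1+\mathrm{i}by_t)$. These products are uniformly bounded, and expanding the logarithm gives
\[
\Pi_A=e^{\mathrm{i}aS_A+a^2\sigma_A^2/2}+o_P(1),\qquad \Pi_L=e^{\mathrm{i}bS_L+b^2\sigma_L^2/2}+o_P(1).
\]
After time $T$, the partial products of $\Pi_A$ and the sequence $\lambda_t$ are martingales that move only at treatment steps. The partial products of $\Pi_L$ and the sequence $m_t$ are martingales that move only at covariate steps. A product of one martingale of each kind is a martingale. Hence, given $(A_T,H_T)$,
\[
\E[\Pi_A\Pi_L]=1,\qquad\E[\Pi_A(m_{\tau+1}-p)]=0,\qquad\E[\Pi_L(\lambda_\tau-\lambda_T)]=0,\qquad\E[\lambda_\tau m_{\tau+1}]=\lambda_Tp .
\]
Multiply the first three identities by a bounded continuous function of $D$ and pass to the limit. In the limit, $S_A\sim N(0,\sigma_A^2)$ and $S_L\sim N(0,\sigma_L^2)$ are independent of each other and of $D$, and
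\begin{equation}\label{eq:limit}
\E[m\mid D,S_A]=p,\qquad\E[\lambda\mid D,S_L]=\lambda_* .
\end{equation}
The limiting indicator $w=\one\{S_0+S_A+S_L>c\}$ is almost surely a continuous function of these variables. By Lemma~\ref{lem:pd}, property (iii) and the fourth identity, $\E\int_{1-p}^1q^w\,du$ converges along the subsequence to
\[
\ell=\E[w\,m]=\E[(w-\lambda)_++\lambda_*p].
\]

In the limit model, let $z=\sigma_L\Phi^{-1}(1-p)\in[-\infty,\infty]$, and define
\[
m^\circ=\one\{S_L>z\},\qquad\lambda^\circ=\one\{S_0+S_A+z>c\}.
\]
If $m^\circ=1$ then $w\ge\lambda^\circ$, and if $m^\circ=0$ then $w\le\lambda^\circ$. So $(w-\lambda^\circ)(m-m^\circ)\le0$. By \eqref{eq:limit}, $\E[\lambda^\circ(m-m^\circ)]=0$. Hence $\ell\le\E[w\,m^\circ]$. In the other direction, \eqref{eq:limit} gives $\E[\lambda m^\circ]=\E[\lambda_*p]$, so
\[
\ell\ge\E[(w-\lambda)m^\circ+\lambda_*p]=\E[w\,m^\circ].
\]
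Thus $\ell=\E[w\,m^\circ]=\E\int_{1-p}^1G\,du$. The last integral is a bounded continuous function of $D$, and \eqref{eq:goal} follows. \qed

\end{document}
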